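# Windows of opportunity in the full Rössler network: switching without the focal-plane approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Switching the coupling on and off at an intermediate rate can synchronize oscillators that static and rapidly switched coupling cannot. For Rössler networks, this effect has been established analytically only for a two-dimensional approximation of the variational equations and for commuting Laplacians. We remove both restrictions in the strong-coupling regime. We prove that the error of the approximation during an uncoupled phase is at most linear in the height $z$ of the synchronous trajectory, even during large spikes. This gives an explicit upper bound on the transverse Lyapunov exponent of the full system, independent of the network size and valid for arbitrarily changing connected graphs. With an analytically constructed trapping region, the bound proves a window of opportunity at the standard parameters $a=b=0.1$, $c=14$. Static, averaged, and fast-switching coupling are unstable, whereas almost every period in an explicit interval is stabilizing. If the dwell times contain an arbitrarily small random jitter, the nonlinear network synchronizes exponentially, with probability tending to one as the initial error tends to zero.

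**Keywords:** master stability function, non-fast switching, noncommuting Laplacians, Rössler oscillator, synchronization

## I. Introduction

The stability of synchronization depends jointly on the dynamics of the nodes and on the graph that connects them. For static networks, the master stability function separates these two ingredients [1]. For rapidly switching networks, averaging reduces the problem to a static one [2,3], and this theory now extends to directed higher-order interactions [4].

Much less is known when switching and oscillation have comparable time scales. Resetting one variable at discrete times can synchronize chaotic systems for which continuous driving fails [5,6]. Simulations show that on–off coupling [7,8] and state-dependent uncoupling [9] greatly enlarge the range of synchronizing coupling strengths. They also reveal "windows of opportunity," intervals of switching rates in which a network synchronizes although its average does not [10]. Related windows have been observed in electronic circuits [11]. Analytical results beyond fast switching cover coupled maps [12], switched linear systems [13], and networks with commuting Laplacians [14].

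The closest work is that of Jeter, Boateng, Porfiri, and Belykh [15]. Using the focal-plane reduction of Ref. [16], they omit the $z$ perturbation from the Rössler variational equations and derive an exact Floquet criterion for the remaining planar system, assuming commuting Laplacians. They point out that this criterion does not establish stability of the original network, which they assess numerically. The difficulty is that the omitted term is driven by the spikes of $z$ and is not small.

In this work, we prove that windows of opportunity exist in the unreduced network. We bound the omitted term (Lemma 3) and obtain a stability criterion for the full variational equations with noncommuting Laplacians (Assertion 1). We then exhibit an explicit window (Assertion 2) and prove nonlinear stability under randomly timed switching (Assertion 3). Every property of the synchronous motion that we use is proved in Appendix B. The earlier Rössler trapping regions known to us are computer assisted and concern other parameters [17,18].

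## II. Switching Network Model

We consider $N$ identical $x$-coupled Rössler oscillators,

$$
\dot x_i=-y_i-z_i+d\sum_{j=1}^N L_{ij}(t)x_j,\qquad \dot y_i=x_i+ay_i,\qquad \dot z_i=b+(x_i-c)z_i, \tag{1}
$$

with $a=b=0.1$ and $c=14$, as in Ref. [15]. The Laplacian $L(t)$ is piecewise continuous and has zero row and column sums. The $j$th cycle consists of an on phase of length $h$, followed by an off phase $[t_j,t_j+\tau]$ on which $L=0$. The period is $T=\tau+h$, and the duty cycle is $\delta=\tau/T$.

During the on phases we assume only that

$$
d\,\xi^{\mathsf T}L(t)\xi\le-k|\xi|^2\qquad\text{for all }\xi\perp\mathbf 1_N. \tag{2}
$$

For an undirected graph, this means $-d\gamma_2(t)\ge k$, where $\gamma_2$ is the transverse Laplacian eigenvalue closest to zero. The graph may change between and within on phases, and balanced directed graphs are allowed. The Laplacians need not commute, and no bound is imposed on their spectral radii.

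On the synchronization manifold, all nodes follow a trajectory $(x,y,z)$ of one uncoupled oscillator. Let

$$
\mathcal B=\{|x|\le28,\ -25\le y\le22,\ 0\le z\le85\},
$$

and let $\mathcal A$ be the set of points whose entire backward trajectory stays in $\mathcal B$.

**Lemma 1 (Synchronous motion).** *The set $\mathcal A$ is a compact, invariant, attracting set in the interior of $\mathcal B$. Every trajectory in $\mathcal A$ satisfies $z\ge b/37$ and has the following properties.*

*(i) Every time interval of length at most $1.5$ splits into consecutive, possibly empty, intervals $I_1,I_2,I_3$, with $x\le c$ and $z\le0.4$ on $I_1$, $x>c$ on $I_2$, and $x\le c$ on $I_3$.*

*(ii) For $t\ge s$,*

$$
\kappa(s,t):=z(s)\exp\int_s^t(x-c)\,dt'\le e^{44.7-13.6(t-s)}.
$$

*(iii) For $t\ge s$, $\int_s^t z\,dt'\le2.4(t-s)+C_0$, with an absolute constant $C_0$.*

The proof is in Appendix B. The set $\mathcal A$ contains every invariant set in $\mathcal B$. In particular, it contains the saddle-focus near the origin and everything on which its unstable manifold accumulates. Our results apply whether or not the motion on $\mathcal A$ is chaotic.

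## III. Transverse Dynamics over One Switching Cycle

### A. Full variational equations

The transverse perturbations $\xi,\eta,\zeta\in\mathbf 1_N^\perp$ satisfy

$$
\dot\xi=dL(t)\xi-\eta-\zeta,\qquad\dot\eta=\xi+a\eta,\qquad\dot\zeta=z\xi+(x-c)\zeta. \tag{3}
$$

We denote by $\Lambda$ the largest Lyapunov exponent of (3), defined as an upper limit. Throughout Secs. III and IV, $C$ denotes constants that depend only on an upper bound for $h$. They do not depend on $N$, $k$, $L(t)$, or the trajectory in $\mathcal A$.

### B. The coupled phase

Strong coupling removes the graph from the problem. This is a standard singular-perturbation effect [19], which we need uniformly in the graph.

**Lemma 2.** *Let $h\ge1$, and suppose that on $[s,s+h]$ the propagator of $\dot\xi=dL\xi$ on $\mathbf 1_N^\perp$, from $t'$ to $t$, has norm at most $e^{1-k(t-t')}$. Then the transition matrix of (3) over this interval is within $C/k$ of the map*

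$$
(\xi,\eta,\zeta)\mapsto\Bigl(0,\ e^{ah}\eta,\ \zeta\exp\int_s^{s+h}(x-c)\,dt\Bigr). \tag{4}
$$

*Proof.* Take a unit initial vector. Variation of constants and Gronwall's inequality bound the solution by $C$. The first equation of (3) then gives $|\xi(t)|\le e^{1-k(t-s)}+C/k$. Hence $|\xi(s+h)|$ and $\int|\xi|\,dt$ are at most $C/k$. Integrating the other two equations gives (4). ∎

Condition (2) implies the hypothesis of this lemma on every on phase.

### C. The uncoupled phase and the error of the reduction

During an off phase, which we shift to $[0,\tau]$, all coordinates of (3) obey the same scalar equations. With $w=\zeta/z$ and $\beta=b/z$, these are

$$
\dot\xi=-\eta-qw,\qquad\dot\eta=\xi+a\eta,\qquad\dot w=\xi-\beta w, \tag{5}
$$

where $q=z$. The focal-plane approximation sets $q=0$. Its solution starting from $(\xi,\eta)=(0,1)$ is $(-n,m)$, where $\omega^2=1-a^2/4$ and

$$
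n(t)=e^{at/2}\frac{\sin\omega t}{\omega},\qquad m(t)=\dot n(t)=e^{at/2}\Bigl(\cos\omega t+\frac a{2\omega}\sin\omega t\Bigr). \tag{6}
$$

On $[0,1.5]$ we have $\sin t\le n\le1.005t$, $m>0.13$, and $0<m-an\le1$.

Gronwall's inequality gives an error that is exponential in the size of a spike. We obtain a linear error by building the spike one horizontal layer at a time.

**Lemma 3 (Error of the focal-plane approximation).** *Let $\tau\le1.5$ and $q=z$. The solution of (5) starting from $(0,1,0)$ satisfies*

$$
|\eta(\tau)-m(\tau)|\le X:=0.516\int_0^\tau t^2(\tau-t)\,z(t)\,dt. \tag{7}
$$

*Moreover, if a solution of (5) has $w=0$ at some time, its norm grows by a factor of at most $22$ during the rest of the phase.*

*Proof.* Keep $\beta=b/z$ and set $q=\min(z,\lambda)$. As $\lambda$ increases from $0$ to $\max z$, system (5) passes from the reduced equations to the full ones. Let $(\xi_\lambda,\eta_\lambda,w_\lambda)$ be its solution from $(0,1,0)$, and let $f_\lambda(t)$ be the response of $\eta(\tau)$ to a unit change of $\xi(t)$. The function $\eta_\lambda(\tau)$ is Lipschitz in $\lambda$, and almost everywhere

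$$
\frac{\partial\eta_\lambda(\tau)}{\partial\lambda}=-\int_{\{z>\lambda\}}f_\lambda(t)\,w_\lambda(t)\,dt.
$$

At a time with $z(t)>\lambda$, the coefficient $q$ is at its maximum. Both the forward solution and the backward adjoint solution therefore reach that time through a stiffening restoring force, which limits their amplitudes. Appendix A proves that at all such times

$$
|w_\lambda(t)|\le0.51\,t^2,\qquad|f_\lambda(t)|\le1.01(\tau-t). \tag{8}
$$

Integration over $\lambda$ gives (7).

For the second statement, set $\tilde z=\max(z,1)$ and $V=\xi^2+\eta^2+\tilde zw^2$. Then $\dot V\le[1+(\dot{\tilde z})_+/\tilde z]V$. The height $z$ increases on $I_2$, and $\dot z\le b$ elsewhere. Thus $\int(\dot{\tilde z})_+/\tilde z\,dt\le\ln85+0.15$, and $V$ grows by a factor of at most $85e^{1.65}<22^2$. ∎

### D. Growth over a complete cycle

We measure perturbations by $\Delta=\max(|\xi|/170,\,|\eta|,\,|w|/170)$, which is uniformly equivalent to the Euclidean norm on $\mathcal A$. Let $X_j$ be the quantity (7) for the $j$th off phase, and define

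$$
\varepsilon(h)=0.012\,e^{-13(h-4)}.
$$

**Lemma 4.** *If $1\le\tau\le1.5$ and $h\ge4$, the $j$th cycle multiplies $\Delta$ by at most*

$$
B_j=e^{ah}\bigl[m(\tau)+X_j+\varepsilon(h)+C/k\bigr]. \tag{9}
$$

*Proof.* By Lemma 2, we may replace the on phase by (4) at the cost $C/k$. Let the cycle begin at time $s$ with $\Delta=1$. In the off phase, split off from $\zeta$ the inherited part $\zeta_{\rm old}(t)=w(s)\kappa(s,t)$. The remainder solves (5) from $(0,e^{ah}\eta(s),0)$, with the forcing $-\zeta_{\rm old}$ in the first equation.

Lemma 1(ii) gives $\int|\zeta_{\rm old}|\,dt\le170\mu$, where $\mu=e^{44.7-13.6h}/13.6$. It also gives $|\zeta_{\rm old}|/z\le170\mu$ at the end of the cycle, since $\tau\ge1$ and $1/z\le370$. By Lemma 3, at that time

$$
|\eta|\le e^{ah}(m+X_j)+3740\mu,\qquad\frac{\max(|\xi|,|w|)}{170}\le\frac{22}{170}e^{ah}+23\mu.
$$

The result follows from $22/170<0.13<m$ and $3740\mu\le e^{ah}\varepsilon(h)$. ∎

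## IV. Master Stability Bound for Periodic Switching

### A. Explicit stability condition

The factor (9) can exceed one when a spike falls in an off phase, so we average over the timing of the spikes. Call a period $T$ *nonresonant* for a trajectory if

$$
\lim_{t\to\infty}\frac1t\int_0^tz(s)\,e^{2\pi\mathrm i ls/T}ds=0\qquad\text{for every integer }l\ne0. \tag{10}
$$

For every trajectory in $\mathcal A$, almost every $T$ is nonresonant. To see this, let $S_t(\nu)=t^{-1}\int_0^tze^{\mathrm i\nu s}ds$. Plancherel's theorem gives $\int|S_t|^2d\nu\le2\pi\cdot85^2/t$. Hence $S_{j^2}(\nu)\to0$ for almost every $\nu$, and boundedness of $z$ extends this limit to all $t$.

For an ergodic invariant measure, more is true. Birkhoff's theorem shows that $S_t(\nu)$ converges almost surely to zero or to an eigenfunction of the flow. There are only countably many eigenfrequencies, so all but countably many $T$ are nonresonant for almost every trajectory.

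Writing $\bar z=\limsup_{t\to\infty}t^{-1}\int_0^tz\,ds$ for the mean height, we obtain the following criterion.

**Assertion 1 (Stability criterion for the full variational equations).** *Let $1\le\tau\le1.5$ and $h\ge4$, and let the on-phase Laplacians satisfy (2). Along every trajectory in $\mathcal A$ for which $T$ is nonresonant,*

$$
\Lambda\le\frac1T\Bigl\{ah+\ln\bigl[m(\tau)+0.043\,\bar z\,\tau^4+\varepsilon(h)+C/k\bigr]\Bigr\},\qquad\bar z\le2.4. \tag{11}
$$

*In particular, if*

$$
G(\tau,h):=m(\tau)+0.1032\,\tau^4+\varepsilon(h)<e^{-ah}, \tag{12}
$$

*then $\Lambda<0$ for all $k\ge k_0$, where $k_0$ is independent of the network size, the graphs, and the trajectory.*

*Proof.* The sum $\sum_{j\le J}X_j$ is the integral of $z$ against a continuous $T$-periodic function whose integral over one period is $0.516\tau^4/12=0.043\tau^4$. Approximating this function uniformly by trigonometric polynomials and using (10), we find

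$$
\limsup_{J\to\infty}\frac1J\sum_{j\le J}X_j=0.043\,\bar z\,\tau^4.
$$

Growth within a cycle is uniformly bounded, so Lemma 4 gives $T\Lambda\le\limsup J^{-1}\sum_{j\le J}\ln B_j$. Concavity of the logarithm yields (11). The bound on $\bar z$ is Lemma 1(iii). ∎

As $k\to\infty$, the reduced criterion of Ref. [15] becomes $|m(\tau)|<e^{-ah}$. Inequality (11) adds two explicit corrections that make it sufficient for the full system. The term $0.043\bar z\tau^4$ accounts for the spikes, and $\varepsilon(h)$ for the $z$ perturbation carried over from the preceding cycle.

### B. A window of opportunity

Direct evaluation of (6) and (12) gives the following values, rounded to three decimals.

| $\tau$ | $h$ | $m(\tau)$ | $G(\tau,h)$ | $e^{-ah}$ |
|---|---|---|---|---|
| 1.35 | 4.05 | 0.288 | 0.637 | 0.667 |
| 1.45 | 4.35 | 0.185 | 0.641 | 0.647 |
| 1.20 | 4.00 | 0.436 | 0.662 | 0.670 |
| 1.50 | 4.00 | 0.132 | 0.667 | 0.670 |

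For $1.2\le\tau\le1.5$, we have $m''\ge-1.22$ and $(0.1032\tau^4)''\ge1.78$. Hence $G-e^{-ah}$ is convex in $\tau$ along the lines $h=3\tau$ and $h=4$. Condition (12) therefore holds on both segments

$$
\delta=\tfrac14,\quad5.4\le T\le5.8,\qquad\text{and}\qquad h=4,\quad1.2\le\tau\le1.5. \tag{13}
$$

To identify a window of opportunity, we must also show that the frozen modes and their average fail to synchronize in the full system.

**Assertion 2 (Window of opportunity).** *Let $\delta=1/4$. There is an absolute constant $k_0$ such that the following holds for every $N\ge2$, all on-phase Laplacians satisfying (2) with $k\ge k_0$, and every trajectory in $\mathcal A$.*

*(a) The uncoupled network has $\Lambda\ge0$.*

*(b) The permanently coupled network, the cycle-averaged network, and the switching network with any period $T\le1/k$ all have $\Lambda\ge a/2$.*

*(c) The switching network has $\Lambda<0$ for every nonresonant $T\in[5.4,5.8]$, and hence for almost every $T$ in this interval.*

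*Proof.* (a) The velocity of the synchronous trajectory solves the uncoupled variational equations. It tends to zero only if the trajectory converges to the saddle-focus, the only equilibrium in $\mathcal B$. In that case its unstable eigenvalues give $\Lambda>0$.

(b) If $T\le1/k$, the coupling is on for at least $\tfrac34(t-t')-1/k$ units of any interval $[t',t]$. All three networks thus satisfy the hypothesis of Lemma 2 on every interval of length $5$, with $3k/4$ in place of $k$. On such an interval, Lemma 1 gives $\exp\int(x-c)\,dt<10^{-7}$. By (4), for large $k$ the cone $|\xi|+|\zeta|\le|\eta|$ is mapped into itself. Within it, $|\eta|$ is multiplied by at least $e^{5a}-C/k\ge e^{5a/2}$.

(c) Apply Assertion 1 on the first segment of (13), where the margin in (12) is uniform. ∎

Thus one set of switching periods serves all sufficiently strongly coupled networks, although none of them is stable under permanent coupling.

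## V. Stochastic Switching and Nonlinear Stability

A negative exponent along typical trajectories does not by itself imply nonlinear stability, because exceptional trajectories can cause bursts of desynchronization [20]. Here, the only possible exceptions are trajectories that resonate with the schedule. Resonant loss of synchronization has been observed in switched Rössler circuits [11]. We now show that random timing removes the need for condition (10).

Let the on-phase lengths $h_j$ be independent and identically distributed, with a density supported in $[4,h_{\max}]$ and mean $\bar h$. The graphs may be deterministic or random, provided they do not depend on future dwell times. In this section, $\Delta$ measures the actual deviations of the nodes from the network mean, with $w$ defined using the mean height.

**Assertion 3 (Synchronization of the nonlinear network).** *Let $1\le\tau\le1.5$ and $G(\tau,4)<e^{-a\bar h}$. There is a constant $k_0$, independent of $N$ and of the graphs, with the following property. For $k\ge k_0$, there are a neighborhood $\mathcal U$ of $\mathcal A$ and constants $K,\sigma,\lambda>0$ such that every solution of (1) whose initial mean lies in $\mathcal U$ satisfies*

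$$
\mathbb P\bigl\{\Delta(t)\le Ke^{-\lambda t}\text{ for all }t\ge0\bigr\}\ge1-K\Delta(0)^\sigma. \tag{14}
$$

*Proof.* First fix a trajectory in $\mathcal A$. Let $\chi(t)=0.516t^2(\tau-t)$ on $[0,\tau]$ and $\chi=0$ elsewhere, and put $\bar T=\tau+\bar h$. The cycle lengths are nonlattice, and $\chi$ is continuous with compact support. The key renewal theorem [21] therefore gives

$$
\mathbb E\sum_j\chi(t-t_j)\longrightarrow\frac1{\bar T}\int\chi=\frac{0.043\tau^4}{\bar T}\qquad(t\to\infty).
$$

Since $z$ and $\chi$ are bounded,

$$
\sum_{j\le J}X_j\le\int_0^{J\bar T}z(t)\sum_j\chi(t-t_j)\,dt+C\,(t_J+\tau-J\bar T)_+.
$$

The last term has expectation $O(\sqrt J)$. By Lemma 1(iii), $\mathbb E\sum_{j\le J}X_j\le[0.1032\tau^4+o(1)]J$, uniformly on $\mathcal A$.

By Jensen's inequality, we can now fix $k_0$ and $J$ so that $S=\sum_{j\le J}\ln B_j$ has $\mathbb ES\le-2$ for every trajectory in $\mathcal A$. The variable $S$ is uniformly bounded. For a small $\sigma>0$, we thus have $\mathbb Ee^{\sigma(S+1)}\le\vartheta<1$.

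In system (1), the coupling cancels from the equation for the network mean. The mean obeys the Rössler equations up to $O(\Delta^2)$, and the deviations obey (3) along the mean up to $O(\Delta^2)$. The coupling is dissipative, so Gronwall estimates over a block of $J$ cycles are uniform in $L(t)$. Also, an attracting set has arbitrarily small compact neighborhoods that the flow maps into their own interior [22].

We can consequently choose $\mathcal U$ and $\Delta_*>0$ with the following property. A block that starts with its mean in $\mathcal U$ and $\Delta\le\Delta_*$ ends with its mean in $\mathcal U$ and multiplies $\Delta$ by at most $e^{S+1}$. Here $S$ is evaluated along the trajectory of a point of $\mathcal A$ nearest to the mean at the start of the block. Growth within the block is bounded.

Let $\Delta_l$ be the error after $l$ blocks. The process $\vartheta^{-l}\Delta_l^\sigma$, stopped when it first exceeds $\Delta_*^\sigma$, is a nonnegative supermartingale. It exceeds this level with probability at most $(\Delta(0)/\Delta_*)^\sigma$. Otherwise $\Delta_l\le\Delta_*\vartheta^{l/\sigma}$ for all $l$, which gives (14). ∎

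Since $e^{-0.402}>0.668$, the hypothesis holds for every $\tau\in[1.2,1.5]$ and every density supported in $[4,4.02]$, however narrow.

## VI. Conclusions

The windows of opportunity predicted by the focal-plane analysis of Ref. [15] exist in the original Rössler network. The spikes change the off-phase multiplier by an amount at most linear in their height, and the mean height is small enough for net contraction. Strong coupling makes this conclusion independent of the size of the network and of the order in which its graphs appear.

Our conditions are sufficient rather than necessary. We have not optimized $k_0$, and we require $h\ge4$, so the particular example $d=11$, $\delta=1/2$ of Ref. [15] is not covered. For strictly periodic switching, we prove linear stability along nonresonant trajectories; nonlinear stability is proved for randomized schedules. Shorter on phases, resonant periods, and the slow-switching regime remain open for the full system.

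## Data Availability

No simulations were performed and no data were generated.

## Appendix A: Amplitude Bounds in the Uncoupled Phase

We prove (8). Let $q=\min(z,\lambda)$, and fix $t$ with $z(t)>\lambda$. In reversed time $s$, measured back from $\tau$, the adjoint of (5) is

$$
f_1'=f_2+f_3,\qquad f_2'=-f_1+af_2,\qquad f_3'=-qf_1-\beta f_3.
$$

Its initial value is $(0,1,0)$, and $f_\lambda(t)=f_1(\tau-t)$. An asterisk denotes convolution on $[0,s]$.

### 1. Low layers

Variation of constants gives

$$
\xi=-n-(m-an)*(qw),\qquad\eta=m-n*(qw),\qquad f_1=n+(m-an)*f_3.
$$

Suppose that $q\le1$ on an initial interval. As long as $|w|\le0.6s^2$, the first convolution has modulus at most $0.2s^3<n(s)$. Hence $\xi<0$, which gives $w\le0$ and then $\xi\ge-n$. Thus $|w|\le\int n\le0.51s^2$. By continuity, these bounds and $\eta\ge m>0$ hold on the whole interval.

For $\lambda\le1$, the adjoint is treated in the same way. As long as $|f_1|\le1.2s$, we have $|f_3|\le0.6s^2$. This gives successively $f_1>0$, $f_3\le0$, and $f_1\le n\le1.01s$. Hence (8) holds for $\lambda\le1$.

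### 2. High layers

Let $\lambda>1$, so that $t\in I_2\cup I_3$. The coefficient $q$ is nondecreasing on $I_2$, satisfies $\dot q\le b$ elsewhere, and is maximal at $t$. This has two consequences.

- On any $[t',t'']\subset[0,t]$, the total increase of $q$ is at most $q(t'')+0.15$. For $t''\in I_3$, this uses $\lambda\le q(t'')+b(t-t'')$.
- On $[t,\tau]$ we have $\dot q\le b$. Hence, on any $[t',t'']\subset[t,\tau]$, the total decrease of $q$ is at most $q(t')+0.15$. This is the first property in reversed time.

We use a variant of the Sonin–Pólya energy argument [23]. Consider $\dot\xi=-(1+q)w$, $\dot w=\xi-\beta w$, starting from $(1,0)$, with any $\beta\ge0$ and with $q$ satisfying the first property. If $W$ is the running maximum of $|w|$, then

$$
\xi^2+(1+q)w^2\le1+(q+0.15)W^2.
$$

Whenever $W$ increases, $|w|=W$ and $\dot W\le|\xi|\le(1-0.85W^2)^{1/2}$. After an elapsed time $s\le1.5$, it follows that

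$$
|w|\le\frac{\sin(\sqrt{0.85}\,s)}{\sqrt{0.85}}\le\Gamma(s):=s-\frac{s^3}8. \tag{A1}
$$

*Forward solution.* With $\bar\eta=\eta-w$, system (5) gives $\dot\xi=-(1+q)w-\bar\eta$ and $\dot{\bar\eta}=a\bar\eta+(a+\beta)w$. Until $z$ first exceeds $1$, the low-layer argument gives $w\le0$ and $0<\bar\eta\le e^{as}$. From then until $t$, we have $z\ge0.85$ and $\beta\le0.12$. As long as $|w|\le0.6s^2$,

$$
|\bar\eta|\le e^{as}(1+0.044s^3)\le1+0.11s+0.052s^3.
$$

By (A1),

$$
|w|\le\Gamma*|\bar\eta|\le\frac{s^2}2-\frac{s^4}{32}+\frac{0.11s^3}6+\frac{0.052s^5}{20}\le0.51s^2.
$$

Continuity extends this bound up to $s=t$.

*Adjoint solution.* On $[t,\tau]$ we have $\dot q\le\beta q$. Differentiation then gives $f_1^2+f_2^2+f_3^2/q\le e^{2as}$. Also,

$$
q(t'')\exp\Bigl(-\int_{t'}^{t''}\beta\Bigr)\le z(t')\qquad(t\le t'\le t''\le\tau).
$$

For $t'\in I_2$ this follows from $q\le\lambda\le z(t')$, and for $t'\in I_3$ from $\dot z\le\beta z$. Consequently $\beta|f_3|\le b\int_0^s|f_1|$. The right-hand side of

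$$
f_1''+(1+q)f_1=af_2-\beta f_3
$$

thus has modulus at most $0.1(1+s)e^{as}\le0.1+0.13s$. Applying (A1) in reversed time, without damping, gives

$$
|f_1|\le s-s^3/8+0.05s^2+0.022s^3\le1.01s.
$$

This completes the proof of (8). ∎

## Appendix B: Trapping Region for the Synchronous Motion

We prove Lemma 1. Consider a solution that stays in $\mathcal B$ for all $t\le0$; it satisfies $z\ge b/42$. Set $p=x-c$, $v=\dot y=x+ay$, and $E=p^2/2+z$. Then

$$
\dot p=-(y+z),\qquad\ddot p+p=-(c+ay+\dot z)=-(c+b+ay+pz), \tag{B1}
$$

$$
\dot E=b-py,\qquad\frac d{dt}\Bigl(E+\frac{y^2}2\Bigr)=b+y(c+ay). \tag{B2}
$$

An *excursion* is a maximal time interval with $p>0$. On it, $v\ge11.5$, $z$ increases, and $p$ is concave. It begins at a time $t_0$ with $y\le-z<0$.

### 1. Excursions satisfy $y\le13.8$

Suppose that $y=13.8$ at time $t_0+\ell$ within an excursion. Then $y(t_0+s)\le13.8-11.5(\ell-s)$. Multiplying (B1) by $\sin s$ and integrating by parts gives

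$$
13.8\sin\ell=\int_0^\ell\bigl[(c+ay)\sin s-z\cos s\bigr]ds-p(t_0+\ell)\cos\ell.
$$

If $\ell\le1.5$, this implies $12.65\sin\ell+1.15\ell-15.38(1-\cos\ell)\le0$. The left side is concave, vanishes at $0$, and exceeds $0.05$ at $1.5$. Hence $\ell>1.5$.

Now parametrize the last $1.5$ time units by $s\in[0,1.5]$. Define

$$
u(s)=\int_0^sp,\qquad A=u(1.5),\qquad g(s)=\frac{\cos(s-0.75)}{\cos0.75}-1.
$$

We have $g''+g=-1$, $0.363<\int g<0.364$, and $g\ge0.62s(1.5-s)$. The last bound follows by comparison with the parabola having the same zeros and endpoint slopes.

Integration by parts gives $\int g(\ddot p+p)\ge-A$. Moreover, $y(s)\ge13.8-15.38(1.5-s)-A$. Equation (B1) therefore yields

$$
1.04A\ge5.2+\int_0^Agz\,du. \tag{B3}
$$

In particular, $A\ge5$.

Since $\dot p\le25$, we have $\int_{t_0}^tp\le12.5(t-t_0)^2$ on both sides of $t_0$. Wherever $u\ge2$, it follows that $t-t_0\ge0.4$. Variation of constants in $\dot z=b+pz$ then gives

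$$
z\ge be^u\int_{-\infty}^{0.4}e^{-12.5s^2}ds\ge0.048e^u.
$$

Since $z\le85$, we obtain $A<7.5$.

Concavity gives $p\le4A/3$. With $\phi=u/A$, this implies $0.75\phi\le s\le0.75(1+\phi)$, so $g\ge0.69\phi(1-\phi)$. Integration over $A-3\le u\le A$ gives

$$
\int_0^Agz\,du\ge0.69\cdot0.048\,\frac{0.8A-1.16}{A^2}\,e^A\ge0.0028e^A.
$$

However, $\max_A(1.04A-0.0028e^A)<5.12$. This contradicts (B3).

### 2. A spiral bound

Write $re^{\mathrm i\theta}=x+ay/2+\mathrm i\omega y$. Then

$$
r^2=x^2+axy+y^2,\qquad\frac{d}{dt}r^2=ar^2-(2x+ay)z,\qquad\dot\theta=\omega\Bigl(1+\frac{yz}{r^2}\Bigr).
$$

Let $\varphi(v)$ equal $1$ for $v\le0$, $1-v/14$ for $0\le v\le14$, and $0$ for $v\ge14$. For $\Psi=r^2+2+2z\varphi(v)$, differentiation gives

$$
\dot\Psi-\frac a\omega\dot\theta\,\Psi\le-z\Bigl[2v+2\varphi\,(c+ay-v)+2\varphi'\,(y+z-av)+\frac{2ay(1+z\varphi)}{r^2}\Bigr].
$$

The first three terms in the bracket sum to at least $23$ for $v\le0$, at least $28$ for $v\ge14$, and at least $21-107/7>5.7$ in between. The last term exceeds $-3.5$ when $r\ge5$. Hence $\ln\Psi-a\theta/\omega$ decreases at a rate bounded away from zero while $r\ge5$.

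Let $\theta_1=0.7535\ldots$ be the angle of $(x,y)=(14,13.8)$. By Step 1, the solution meets this ray only at points $\phi\cdot(14,13.8)$ with $\phi\le1$. There,

$$
\Psi\le405.76\phi^2+2+170(1-\phi)\le408.
$$

We also have $\Psi\le408$ whenever $r\le5$.

Choose $\theta\in[\theta_1,\theta_1+2\pi)$ and follow the solution backward. It cannot leave this range through the upper end, because $\dot\theta>0$ for $y\ge0$. It cannot remain in the range forever with $r>5$, because $\Psi$ is bounded. It therefore reaches $\theta=\theta_1$ or $r\le5$, and

$$
r^2\le408\,e^{a(\theta-\theta_1)/\omega}<766. \tag{B4}
$$

The bounding spiral is an orbit of $\dot x=-y$, $\dot y=x+ay$. Evaluating it at $v=0$, $y=0$, $x=0$, and its endpoints gives

$$
-22.8\le x\le26.65,\qquad-24.7\le y\le21.1,\qquad-24.7\le y+ax\le21.1. \tag{B5}
$$

Its lowest point is $y=-y_B$, with $y_B^2<610$. In the half-plane $y\le0$, we have $r^2\le710$, and $x\le0$ for $\theta\le\pi+1.5$. At $\theta=2\pi-1.04$, the spiral has $x<13.9$ and $y>-21.9$. Therefore

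$$
y\le0,\ x\ge c\quad\Longrightarrow\quad\theta>\pi+2.1,\ y>-22. \tag{B6}
$$

### 3. Spacing of the excursions

Let $I$ be a maximal time interval with $y<0$ in which an excursion begins. Call $t_*\in\bar I$ a *restart time* if $x\le1$ on $[t_*,t_*+1.5]$ and $x\le c$ on $[t_*,t_*+2]$. Call an excursion beginning in $I$ *regular* if it is the first one after a restart time. We show that every excursion is regular.

*Existence of restart times.* If $I$ has a finite left endpoint, then $\theta$ starts from $\pi$ there, and $\dot\theta\le\omega$ on $I$. By Step 2, that endpoint is a restart time.

Any subinterval of $I$ of length $2$ with $\int(|y|+z)\le1/2$ also begins with a restart time. Indeed, $x$ varies by at most $1/2$ on it. If $x>1$ somewhere, then $|y(s)|\ge(2-s)/2-0.05$ for $0\le s\le2$, which gives the contradiction $\int|y|\ge0.9$.

If $I$ is unbounded to the left, (B2) bounds the long-time mean of $|y|$ by $b/11.5$. The equation $\dot x=|y|-z$ gives the same bound for $z$. Restart times then occur arbitrarily early.

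*Properties of a regular excursion.* We have $z\le0.14$ on $[t_*+0.5,t_*+1.5]$. After that interval, $z\le0.05$ until $x$ first reaches $12$. During the next three time units, and before the excursion begins, $z\le0.35$, $\dot x\ge-0.35$, and $v\ge8.4$.

Since $3\cdot8.4>24.7$, the excursion begins within those three units. If it ends with $y<0$, it also ends within them. If it ends with $y\le-10$, then $x\ge12$ throughout, and the elapsed time is at most $14.7/9.5<1.6$.

Thus a regular excursion is preceded by $1.5$ time units with $x\le c$ and $z\le0.35$. If its length is $\ell$ and it ends at $y=-Y<0$, then

$$
z_*:=z(t_0)+b\ell\le0.35,\qquad\text{and}\qquad z_*\le0.21\ \text{ if }Y\ge10. \tag{B7}
$$

*The next excursion in $I$ is also regular.* Suppose a regular excursion ends at $t_1$, with $y=-Y<0$ and $z=z_1$. Let the next begin at $t_2\in I$, with $z=z_2$. Put $u=\int_{t_0}^tp$ and $A=u(t_1)$. Equation (B2) and variation of constants give

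$$
z_1=z_*+\int_0^A|y|\,du\le z_*e^A. \tag{B8}
$$

Suppose first that $Y\ge10$. Then $r^2\le710$ gives $p\le11.3$, while $c+ay\ge11.8$ by (B6). Hence $du\le dy/2$, so $A\le6$ and $\int|y|\,du\ge10A+A^2$. This contradicts (B7) and (B8), because $0.21(e^A-1)<10A+A^2$ on $(0,6]$. Thus $Y<10$.

On $[t_1,t_2]$, set $M=\int z\,dt=\int|y|\,dt$. Since $|p(t)|\le\int_{t_1}^tz$, equation (B2) gives

$$
11.5M-\frac{Y^2}2\le z_1-z_2+b(t_2-t_1)=\int|p|z\,dt\le\frac{M^2}2. \tag{B9}
$$

Consequently, either $M\le Y^2/17$ or $M\ge17$.

In the first case, $|p|\le M<5.9$, so $y$ increases and $z_2\le|y(t_2)|\le Y$. Then $YA\le z_1\le Y+M^2/2\le2.74Y$, and (B8) gives

$$
Y\le0.35\,\frac{e^A-1}{A}<2.
$$

At the minimum of $p$ we now have $z=|y|<2$ and $|p|<1/4$. Equation (B1) gives $\ddot p<0$ there, which is impossible.

In the second case, (B9) gives $b(t_2-t_1)\ge11.5M-135\ge3.5M$. Hence $t_2-t_1\ge595$, and the mean of $|y|+z$ on $[t_1,t_2]$ is below $0.06$. This interval contains a restart time, so the next excursion is regular.

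By induction, every excursion is regular. This proves Lemma 1(i).

### 4. Height of the excursions and attraction

For $y\le0$, write the right branch of the spiral as $x=c+P(y)$. It satisfies $dP/dy=|y|/(c+ay+P)$ and $P(0)\le12.65$. During the part of an excursion with $y\le0$, we have $p\le P$, and so

$$
p|y|\,dt=\frac{p|y|\,dy}{c+ay+p}\le P\,dP.
$$

An excursion lasts at most $(22+13.8)/11.5<3.2$ time units. By (B2), throughout it

$$
z\le E\le0.35+0.32+12.65^2/2<81.
$$

Outside excursions, $\dot p\le-25$ whenever $z\ge50$. After a time $s$ in that range, $\dot z\le b-1250s$. Hence $z<82$ at all times.

Together with (B5), this places $\mathcal A$ in the interior of $\mathcal B$. It also gives $z\ge b/37$, since $x\ge-22.8$.

The sets of points whose backward trajectories stay in $\mathcal B$ for time $t$ are compact and decrease to $\mathcal A$. One of them therefore lies in the interior of $\mathcal B$. That set is a forward-invariant neighborhood of $\mathcal A$, and its forward images decrease to $\mathcal A$. Thus $\mathcal A$ is invariant and attracting.

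### 5. Decay of the inherited perturbation

The function $\Phi=\ln z-y-ax$ satisfies $\dot\Phi=b/z+az-c<-1$ for $0.008\le z\le85$. By (B5), $\Phi\le\ln0.008+24.7<19.9$ on $\mathcal A$.

The function $H=r^2+2z+2$ is at most $938$ and satisfies $\dot H\le aH-25.5z$. Hence $a\int_s^tz\le3.7+0.4(t-s)$. It follows that

$$
\ln\kappa(s,t)=\Phi(s)+(y+ax)(t)+a\int_s^tz-c(t-s)\le44.7-13.6(t-s).
$$

This is Lemma 1(ii).

### 6. Mean height

We bound time averages by adding total derivatives, as in the auxiliary-function method [24]. Let $v=U(y)$ and $v=-D(y)$ be the ascending and descending branches of the planar orbit through the lowest point of the spiral. By (B4), $-D(y)\le v\le U(y)$ on $\mathcal A$. The branches satisfy

$$
UU'=aU-y,\qquad DD'=-aD-y,\qquad U(-y_B)=D(-y_B)=0.
$$

Thus $(U^2-D^2)'=2a(U+D)$ and $U\ge D$. For $y\le0$, the sum $U+D$ increases, which gives $U-D\le2a(y+y_B)$. Moreover,

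$$
(UD+y^2)'=-(U-D)\Bigl[a+\frac{y(U-D)}{UD}\Bigr].
$$

This derivative is nonpositive for $y\ge0$. It is also nonpositive at any $y<0$ with $UD+y^2\ge y_B^2$, since there $aUD\ge2a|y|(y+y_B)\ge|y|(U-D)$. Therefore $UD+y^2\le y_B^2$. From $(v-U)(v+D)\le0$ we obtain

$$
v^2+y^2\le610+(U-D)v.
$$

The last term is the time derivative of a bounded function of $y$.

Let $\langle\cdot\rangle$ denote the average over $[s,t]$. The following relations hold up to errors $O(1/(t-s))$, uniformly on $\mathcal A$. Averaging the derivative of $yv$ gives $\langle v^2\rangle=\langle y^2\rangle+\langle yz\rangle$, and hence

$$
2\langle y^2\rangle\le610+24.7\langle z\rangle.
$$

Averaging the derivative of $(x^2+y^2)/2+z$ gives $c\langle z\rangle=b+a\langle y^2\rangle$. Combining the two relations, $\langle z\rangle\le30.6/12.765<2.4$. This proves Lemma 1(iii). ∎

## References

1. L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).
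2. I. V. Belykh, V. N. Belykh, and M. Hasler, Physica D **195**, 188 (2004).
3. D. J. Stilwell, E. M. Bollt, and D. G. Roberson, SIAM J. Appl. Dyn. Syst. **5**, 140 (2006).
4. W. Segnou, T. Carletti, and D. Ghosh, arXiv:2610.17150 (2026).
5. R. E. Amritkar and N. Gupte, Phys. Rev. E **47**, 3889 (1993).
6. T. Stojanovski, L. Kocarev, U. Parlitz, and R. Harris, Phys. Rev. E **55**, 4035 (1997).
7. L. Chen, C. Qiu, and H. B. Huang, Phys. Rev. E **79**, 045101 (2009).
8. L. Chen *et al.*, Eur. Phys. J. B **76**, 625 (2010).
9. M. Schröder, M. Mannattil, D. Dutta, S. Chakraborty, and M. Timme, Phys. Rev. Lett. **115**, 054101 (2015).
10. R. Jeter and I. Belykh, IEEE Trans. Circuits Syst. I **62**, 1260 (2015).
11. M. Frasca, A. Buscarino, M. Branciforte, L. Fortuna, and J. C. Sprott, arXiv:1507.01992 (2015).
12. O. Golovneva, R. Jeter, I. Belykh, and M. Porfiri, Physica D **340**, 1 (2017).
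13. M. Porfiri, R. Jeter, and I. Belykh, Phys. Rev. Research **3**, L022001 (2021).
14. Y. Zhang and S. H. Strogatz, Nat. Commun. **12**, 3273 (2021).
15. R. Jeter, A. Boateng, M. Porfiri, and I. Belykh, "Rate-selective synchronization in switching networks: when timing meets structure," arXiv:2611.03355 (2026).
16. L. Tang, K. Smith, K. Daley, and I. Belykh, Phys. Rev. E **106**, 024214 (2022).
17. T. Kapela, M. Mrozek, D. Wilczak, and P. Zgliczyński, arXiv:2010.07097 (2020).
18. T. Caby, arXiv:2611.23279 (2026), and references therein.
19. J. G. Lee and H. Shim, Automatica **117**, 108952 (2020).
20. P. Ashwin, J. Buescu, and I. Stewart, Phys. Lett. A **193**, 126 (1994).
21. W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II, 2nd ed. (Wiley, 1971), Chap. XI.
22. C. Conley, *Isolated Invariant Sets and the Morse Index* (American Mathematical Society, 1978).
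23. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 7.31.
24. I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018).
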